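\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\zp}{\mathbf{Z}_p}
\newcommand{\qp}{\mathbf{Q}_p}
\newcommand{\uzp}{\underline{\mathbf{Z}_p}}
\newcommand{\uqp}{\underline{\mathbf{Q}_p}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\BC}{\mathcal{BC}}
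\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Spa}{\mathrm{Spa}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\Mi}{M_{\mathrm{int}}}
\newcommand{\Mf}{M_{\mathrm{frac}}}

\begin{document}

\title[Banach--Colmez spaces and the universal cover of $\mu_{p^\infty}$]{Banach--Colmez spaces and the universal cover of $\mu_{p^\infty}$: a short proof of Le Bras's equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Le Bras's theorem, which identifies the category of Banach--Colmez spaces with a heart in the derived category of the Fargues--Fontaine curve. The proof rests on one computation with group cochains: over an affinoid perfectoid base, the homomorphisms from the universal cover of $\mu_{p^\infty}$ to the additive group are the multiples of the logarithm, and all higher extension groups vanish. It uses neither the cohomology of affine space, nor a resolution of Mac Lane type, nor Breen's theorem in characteristic $p$.
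\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a complete algebraically closed extension of $\qp$. Banach--Colmez spaces, which go back to \cite{Col}, are built from finite-dimensional vector spaces over the two fields $\qp$ and $C$. They now play a role in the geometrization of the local Langlands correspondence \cite{FS} and in duality for $p$-adic pro-\'etale cohomology \cite{ALBM}. One usually handles them through a theorem of Le Bras \cite{LB}, which describes them in terms of the Fargues--Fontaine curve
\[ X=Y/\varphi^{\Z},\qquad Y=\Spa(W(\cO_{C^\flat}),W(\cO_{C^\flat}))\setminus V(p[p^\flat]). \]
It is easy to produce Banach--Colmez spaces from coherent sheaves on $X$. The difficulty is to show that every morphism and every extension between them comes from the curve. The purpose of this article is to give a simple proof of this fact.

\subsection{Main results and plan of the article}
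Let $\Perf_C$ be the site of perfectoid spaces over $C$, with the pro-\'etale topology. It carries the sheaves of rings $\uqp\colon S\mapsto\mathcal C^0(|S|,\qp)$ and $\Ga\colon S\mapsto\cO(S)$. A sheaf of $\qp$-vector spaces means, as usual, a module over $\uqp$.

\begin{definition}[\cite{LB}]\label{def:BC}
We write $\BC$ for the smallest strictly full subcategory of the category of $\uqp$-modules on $\Perf_C$ which contains $\uqp$ and $\Ga$ and is closed under kernels, cokernels and extensions.
\end{definition}

For a coherent sheaf $\cF$ on $X$, write $\cF\geq0$ (resp.\ $\cF<0$) if all its Harder--Narasimhan slopes are $\geq0$ (resp.\ $<0$). Torsion sheaves have slope $+\infty$. These two classes form a torsion pair, so by \cite[Ch.~I]{HRS}
\[ \Coh_X^-=\{\cF\in D^b(\Coh_X)\ :\ H^{-1}(\cF)<0,\ H^0(\cF)\geq0,\ H^i(\cF)=0\text{ otherwise}\} \]
is the heart of a $t$-structure. To $\cF\in D^b(\Coh_X)$ one attaches a complex of sheaves $R\tau_*\cF$ on $\Perf_C\simeq\Perf_{C^\flat}$ by sheafifying $S\mapsto R\Gamma(X_S,\cF_S)$, where $X_S$ is the relative curve (see \S\ref{ss:reminders}).

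\begin{theorem}[Le Bras {\cite[Th.~1.2]{LB}}]\label{thm:main}
The functor $R^0\tau_*$ is an exact equivalence from $\Coh_X^-$ onto $\BC$.
\end{theorem}

We deduce it in Section~\ref{s:final} from a derived statement. Throughout, $\Lambda$ is either of the sheaves of rings $\Z$ and $\uqp$.

\begin{theorem}\label{thm:derived}
The functor $R\tau_*\colon D^b(\Coh_X)\to D(\Perf_C,\Lambda)$ is fully faithful.
\end{theorem}

\begin{remark}
Neither statement is new. The proof of Theorem~\ref{thm:main} in \cite{LB} computes the groups $\Ext^i$, $i\leq2$, between $\uqp$ and $\Ga$. It requires the pro-\'etale cohomology of affine spaces with coefficients in both sheaves, the partial resolution of \cite{BBM}, and the solution of the resulting cocycle equations. The closest earlier work is that of Ansch\"utz and Le Bras \cite[\S3]{ALB}, who streamlined this argument and proved full faithfulness in all degrees for the $v$-topology. They allow any base and any local field, which we do not attempt here. Their proof relies on a resolution of Mac Lane type and on Breen's theorem on the self-extensions of the additive group on the perfect site \cite{Br81}. For later variants see \cite[\S5.5]{ALBM}, \cite{CN} and \cite[\S2]{CGLN}.
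\end{remark}

Our simplification comes from a different choice of test objects. In the first variable of $\Ext$ we replace $\Ga$, which is not perfectoid, by the universal cover $\bU$ of $\mu_{p^\infty}$, which is. In the second variable we work locally on the curve, and this reduces everything to the structure sheaf of a perfectoid space. No higher sheaf cohomology is then left, and what remains to be proved is the following.

\begin{theorem}\label{thm:key}
Let $Z=\Spa(A,A^+)$ be an affinoid perfectoid space over $\qp$. On $\Perf_Z$,
\[ R\Hom_\Lambda(\uqp,\Ga)=A\cdot\iota,\qquad R\Hom_\Lambda(\bU,\Ga)=A\cdot\log. \]
That is, both complexes are concentrated in degree $0$, where they are free of rank one over $A$, with bases the natural inclusion $\iota$ and the logarithm.
\end{theorem}

Section~\ref{s:cover} describes $\bU$, and Section~\ref{s:ext} proves Theorem~\ref{thm:key}; the curve plays no part in them. Section~\ref{s:curve} transfers the result to period sheaves. The facts that we quote about perfectoid spaces and about the curve are listed in \S\ref{ss:perfectoid} and \S\ref{ss:reminders}. They also underlie the earlier proofs, and none of them computes morphisms or extensions between Banach--Colmez spaces.

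\begin{remark}
Several ingredients are borrowed. Computing extensions of abelian sheaves through Eilenberg--Mac Lane objects is Breen's method \cite{Br69}, and separating exterior powers by the action of an integer is the classical trick of Lieberman. The splitting of functions into integral and fractional exponents is familiar from the work of Tate and Faltings (see \cite[Lem.~5.5]{S13}). The way we discard the fractional part imitates the vanishing of the cohomology of diagonalizable group schemes. The presentation of $R\tau_*$ by two period sheaves, and the device of making them perfectoid by a split extension of scalars, appear in \cite{KL}, \cite[\S II.2]{FS} and \cite{ALB}. Our contribution is the reduction to Theorem~\ref{thm:key} and the direct proof of that theorem.
\end{remark}

\begin{notation}
We put $F=C^\flat$. We fix $p^\flat\in F$ with $(p^\flat)^\sharp=p$, and a generator $\varepsilon=(1,\zeta_p,\dots)\in F$ of $\varprojlim\mu_{p^n}(C)$. We put $t=\log[\varepsilon]$. All sites are made small by a cutoff cardinal, as in \cite[\S4]{S17}. Everything below holds, with the same proofs, for the $v$-topology.
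\end{notation}

\section{The universal cover of $\mu_{p^\infty}$}\label{s:cover}

In this section we exhibit an affinoid subgroup $\bV$ of $\bU$ with $\bV\otimes\Q=\bU$, and we describe its functions.

\subsection{Reminders on perfectoid spaces}\label{ss:perfectoid}
We use the following results of \cite[\S\S3, 6 and 8]{S17}. Rational subsets and fibre products of affinoid perfectoid spaces are affinoid perfectoid, and the ring of a fibre product is the completed tensor product. For a perfectoid space $Z$, tilting identifies the sites $\Perf_Z$ and $\Perf_{Z^\flat}$. The presheaf $\Ga\colon S\mapsto\cO(S)$ on $\Perf_Z$ is a sheaf, and
\begin{equation}\label{eq:acyclic}
H^i(S,\Ga)=0\qquad\text{for $i>0$ and $S$ affinoid perfectoid.}
\end{equation}
We describe sheaves by their values on affinoid perfectoid spaces, which form a basis of the site.

\subsection{An affinoid subgroup}\label{ss:V}
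Let $Z=\Spa(A,A^+)$ be affinoid perfectoid over $\qp$. For $S=\Spa(R,R^+)$ over $Z$, put
\[ \bU(S)=\varprojlim_{x\mapsto x^p}(1+R^{\circ\circ})=1+R^{\flat\circ\circ},\qquad
\bV(S)=\{x=(x_0,x_1,\dots)\in\bU(S) : x_0\in1+p^2R^+\}. \]
The sheaf $\bU$ is a $\uqp$-module by exponentiation, and $\bU(S)$ depends only on $S^\flat$. The map $\log\colon\bU\to\Ga$, $x\mapsto\log x_0$, is $\uqp$-linear. Since $x_0^{p^k}\to1$ for every $x\in\bU(S)$, we have $\bV\otimes\Q=\bU$.

\begin{lemma}\label{lem:fund}
On $\Perf_C$ the sequence $0\to\uqp\xrightarrow{a\mapsto\varepsilon^a}\bU\xrightarrow{\log}\Ga\to0$ is exact.
\end{lemma}

\begin{proof}
The logarithm is a bijection from $1+p^2R^+$ to $p^2R^+$. A unit acquires a compatible system of $p$-power roots on a pro-\'etale cover. Hence $\log\colon\bV\to p^2\cO^+$ is surjective, with kernel $\varprojlim\mu_{p^n}\simeq\uzp$. Now tensor with $\Q$.
\end{proof}

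\begin{lemma}\label{lem:ring}
The sheaf $\bV$ is represented by an affinoid perfectoid space over $Z$. Its ring of functions is $M=\Mi\oplus\Mf$, where
\[ \Mi=A\langle z\rangle,\qquad \Mf=\widehat{\bigoplus_{a\in\Z[1/p],\ 0<a<1}}T^a\Mi, \]
with $T^{1/p^m}(x)=x_m$ and $z=p^{-2}\log T$. The comultiplication $\Delta$ satisfies
\[ \Delta z=z\otimes1+1\otimes z,\qquad \Delta(\Mf)\subset\Mf\hotimes_A\Mf. \]
\end{lemma}

\begin{proof}
If $x_m^{p^m}\in1+p^2R^+$, then $x_m\in R^+$ and $(x_m-1)^{p^m}\in pR^+$, so $x_m\in1+R^{\circ\circ}$. Thus $\bV$ is the rational subset $|T-1|\leq|p^2|$ of the perfectoid torus with ring $A\langle T^{\pm1/p^\infty}\rangle$. Therefore
\[ M=A\langle T^{\pm1/p^\infty}\rangle\hotimes_{A\langle T^{\pm1}\rangle}A\langle w\rangle,\qquad T=1+p^2w. \]
The first factor is topologically free over $A\langle T^{\pm1}\rangle$ on the $T^a$, $a\in\Z[1/p]\cap[0,1)$. Moreover $A\langle w\rangle=A\langle z\rangle$, because $z=p^{-2}\log(1+p^2w)\in\zp\langle w\rangle$ and $w=p^{-2}(\exp(p^2z)-1)\in\zp\langle z\rangle$. This gives the decomposition. The last assertion holds because $z$ is additive and each $T^a$ is multiplicative.
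\end{proof}

\section{Two computations of extension groups}\label{s:ext}

This section proves Theorem~\ref{thm:key}. Since the coefficients are rational, extension groups can be read off from ordinary group cochains, as follows.

Let $G$ be a commutative group object of $\Perf_Z$ which is affinoid perfectoid. Let $K^\bullet(G)$ be its standard cochain complex: $K^n(G)=\cO(G^n)$, with differential $\delta=\sum_{i=0}^{n+1}(-1)^i\delta^i$, where
\[ (\delta^if)(g_1,\dots,g_{n+1})=
\begin{cases}
f(g_2,\dots,g_{n+1})& i=0,\\
f(g_1,\dots,g_i+g_{i+1},\dots,g_{n+1})& 1\leq i\leq n,\\
f(g_1,\dots,g_n)& i=n+1.
\end{cases} \]
It has an endomorphism $\psi$, given by $(\psi f)(g_1,\dots,g_n)=f(pg_1,\dots,pg_n)$. By definition
\[ H^1(K^\bullet(G))=\Hom_\Z(G,\Ga)=\Hom_\Z(G\otimes\Q,\Ga), \]
and $\psi=p$ on this group.

\begin{lemma}\label{lem:weights}
For every $i\geq0$, we have $\Ext^i_\Z(G\otimes\Q,\Ga)\simeq H^{i+1}(K^\bullet(G))^{\psi=p}$.
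\end{lemma}

\begin{proof}
Let $\Q[G^\bullet]$ be the bar complex of $G$. Its term in homological degree $n$ is the free sheaf of $\Q$-vector spaces on $G^n$. By \eqref{eq:acyclic}, $R\Hom_\Q(\Q[G^\bullet],\Ga)=K^\bullet(G)$.

For an abelian group $N$ one has $H_j(N,\Q)=\bigwedge^j_\Q(N\otimes\Q)$, functorially in $N$ \cite[Th.~V.6.4]{Brown}. By sheafification, the homology sheaves of $\Q[G^\bullet]$ are the $\bigwedge^j_\Q(G\otimes\Q)$. We obtain a $\psi$-equivariant first quadrant spectral sequence
\[ E_2^{i,j}=\Ext^i_\Q\bigl(\textstyle\bigwedge^j_\Q(G\otimes\Q),\Ga\bigr)\Longrightarrow H^{i+j}(K^\bullet(G)), \]
in which $\psi$ acts on the $j$-th row by $p^j$. These scalars are distinct. So all differentials vanish, and the part of $H^{i+1}$ on which $\psi=p$ is $E_2^{i,1}$. Finally, $\Ext_\Q$ and $\Ext_\Z$ agree on sheaves of $\Q$-vector spaces, because $\Q$ is a localization of $\Z$.
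\end{proof}

\subsection{The case of $\uqp$}\label{ss:Qp}
Take $G=\uzp$, which is affinoid perfectoid with ring $\mathcal C^0(\zp,A)$. Then $K^\bullet(G)$ is the complex of continuous cochains of $\zp$ with trivial coefficients $A$. The group $H^n(\zp,A^\circ/p^k)$ is $A^\circ/p^k$ for $n\leq1$ and is zero for $n\geq2$. Passing to the limit over $k$ (the transition maps are surjective) and inverting $p$, we find $H^1(K^\bullet(G))=A\cdot\iota$ and $H^n(K^\bullet(G))=0$ for $n\geq2$. Lemma~\ref{lem:weights} gives $R\Hom_\Z(\uqp,\Ga)=A\cdot\iota$.

\subsection{The case of $\bU$}
Take $G=\bV$, so that $K^n(\bV)=M^{\hotimes n}$, with tensor products over $A$. The spaces
\[ K^n_{\mathrm{int}}=\Mi^{\hotimes n}=A\langle z_1,\dots,z_n\rangle \]
form a subcomplex stable under $\psi$.

\begin{lemma}\label{lem:frac}
The inclusion $K^\bullet_{\mathrm{int}}\subset K^\bullet(\bV)$ is a quasi-isomorphism.
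\end{lemma}

\begin{proof}
Put $P^m=\Mi^{\hotimes m}$ for $m\geq0$, and $Q^k=\Mf\hotimes M^{\hotimes(k-1)}$ for $k\geq1$. Sorting tensors by the position of their first factor in $\Mf$ gives
\[ K^n(\bV)=K^n_{\mathrm{int}}\oplus\bigoplus_{m+k=n}P^m\hotimes Q^k. \]
For $f\in P^m$ and $g\in Q^k$ we have
\[ \delta(f\otimes g)=\delta'f\otimes g+(-1)^mf\otimes\delta''g,\qquad
\delta'=\sum_{i=0}^{m}(-1)^i\delta^i,\quad \delta''=\sum_{i=1}^{k+1}(-1)^i\delta^i. \]
By Lemma~\ref{lem:ring}, $\delta'f\in P^{m+1}$ and $\delta''g\in Q^{k+1}$. So the complement of $K^\bullet_{\mathrm{int}}$ displayed above is a subcomplex. We show that it is contractible.

Let $\sigma\colon P^m\to P^{m-1}$ set the last variable $z_m$ equal to $0$, with $\sigma=0$ on $P^0$. On $P^m$ we have $\sigma\delta^i=\delta^i\sigma$ for $i<m$, and $\sigma\delta^m=\mathrm{id}$. Hence $\sigma\delta'-\delta'\sigma=(-1)^m$. Define a continuous operator on $P^m\hotimes Q^k$ by $h=(-1)^{m-1}\sigma\hotimes\mathrm{id}$. In $\delta h+h\delta$ the two terms involving $\delta''$ cancel, and what is left is
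\[ \delta h+h\delta=(-1)^m(\sigma\delta'-\delta'\sigma)\hotimes\mathrm{id}=\mathrm{id}.\qedhere \]
\end{proof}

On $K^\bullet_{\mathrm{int}}$ the maps $\delta^i$ are linear substitutions in the variables $z_j$. So this complex is the direct sum of two $\psi$-stable subcomplexes: the linear forms, and the series with no linear term.

The operator $\psi$ multiplies a monomial of degree $k$ by $p^k$. The numbers $(p^k-p)^{-1}$, for $k\neq1$, are bounded in $\qp$. Thus $\psi-p$ is an automorphism of the second subcomplex, which therefore contributes nothing to the eigenspace $\psi=p$ in cohomology.

The linear forms make up a cosimplicial group. Its cohomology is that of its normalized subcomplex, which consists of the forms that vanish as soon as one variable does. In degree $n\neq1$ such a form is zero, and in degree $1$ we get $Az$.

Altogether, $H^n(K^\bullet(\bV))^{\psi=p}$ is $Az=A\cdot\log$ for $n=1$, and is zero otherwise. Lemma~\ref{lem:weights} gives $R\Hom_\Z(\bU,\Ga)=A\cdot\log$.

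\subsection{Passage to $\uqp$-modules}
The result of \S\ref{ss:Qp} holds over every affinoid perfectoid $Z'\to Z$. So the natural map $\Ga\to R\mathcal{H}om_\Z(\uqp,\Ga)$ is an isomorphism. For any $\uqp$-module $N$, adjunction now gives
\[ R\Hom_{\uqp}(N,\Ga)\simeq R\Hom_{\uqp}\bigl(N,R\mathcal{H}om_\Z(\uqp,\Ga)\bigr)=R\Hom_\Z(N,\Ga). \]
This completes the proof of Theorem~\ref{thm:key}. \qed

\section{The Fargues--Fontaine curve and its period sheaves}\label{s:curve}

From now on we identify $\Perf_C$ with $\Perf_F$. The letter $S$ denotes an affinoid perfectoid space $\Spa(R,R^+)$ over $F$, so that $\bU(S)=1+R^{\circ\circ}$.

\subsection{Reminders on the curve}\label{ss:reminders}
Let $Y_S=\Spa(W(R^+),W(R^+))\setminus V(p[p^\flat])$ and $X_S=Y_S/\varphi^\Z$. For an interval $I=[r,s]$ equal to $[1,p]$ or $[1,1]$, let $Y_{S,I}\subset Y_S$ be the affinoid $|p|^s\leq|[p^\flat]|\leq|p|^r$. Put $\BB_I(S)=\cO(Y_{S,I})$ and $B_I=\BB_I(\Spa(F,\cO_F))$. We use four standard facts.

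\smallskip
\noindent\textbf{(a)} (\cite[Th.~6.5.2 and \S8.2]{FF}, \cite[Th.~8.7.7]{KL}.) The category $\Coh_X$ is that of coherent sheaves on an integral regular noetherian scheme of dimension one, whose Picard group is generated by the ample bundle $\cO(1)$. Each closed point $y$ is the divisor of a section $t_y$ of $\cO(1)$, and its residue field $C_y$ is an untilt of $F$. There is a point $\infty$ with $C_\infty=C$ and $t_\infty=t$.

Every vector bundle is a direct sum of the stable bundles $\cO(\lambda)$, $\lambda\in\Q$. If $\lambda=d/h$ in lowest terms, then $\cO(\lambda)$ becomes free of rank $h$ on $Y$, and $\cO(\lambda)^{\otimes h}$ is a sum of copies of $\cO(d)$. If $\lambda\geq0$, then $H^0(X,\cO(\lambda))\neq0$ and $H^1(X,\cO(\lambda))=0$.

\smallskip
\noindent\textbf{(b)} (\cite[Prop.~II.1.16 and \S II.2]{FS}.) The space $X_S$ is obtained from $Y_{S,[1,p]}$ by gluing its two ends along $\varphi$. For a vector bundle $\cE$ on $X$, with pullback $\cE_S$ to $X_S$, the complex $R\Gamma(X_S,\cE_S)$ is
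\[ \cE_S(Y_{S,[1,p]})\xrightarrow{\ \varphi-1\ }\cE_S(Y_{S,[1,1]}), \]
placed in degrees $0$ and $1$. For $\cE=\cO(n)$, it is isomorphic to $\varphi-p^n\colon\BB_{[1,p]}(S)\to\BB_{[1,1]}(S)$.

\smallskip
\noindent\textbf{(c)} (\cite[Prop.~II.1.1 and its proof]{FS}.) Let $L$ be the completion of $\qp(p^{1/p^\infty})$. Then $Z_{S,I}=Y_{S,I}\times_{\qp}L$ is affinoid perfectoid, with ring $\BB_I(S)\hotimes_{\qp}L$. Its tilt is the perfectoid annulus $|v|^s\leq|p^\flat|\leq|v|^r$ over $S$, with coordinate $v$, functorially in $S$. Here $v^\sharp=p$, and $x^\sharp=[x]$ for $x\in R$.

\smallskip
\noindent\textbf{(d)} (\cite[Prop.~II.2.2 and II.2.3]{FS} for the Lubin--Tate group $\widehat{\mathbf G}_m$, and \cite[Prop.~6.2.2]{KL}.) The map $x\mapsto\log[x]$ is an isomorphism $\bU(S)\to H^0(X_S,\cO(1))$, and $H^1(X_S,\cO(1))=0$. For a closed point $y$, let $S_y^\sharp\subset X_S$ be the untilt of $S$ over $C_y$. There is an exact sequence
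\begin{equation}\label{eq:divisor}
0\to\cO_{X_S}\xrightarrow{t_y}\cO_{X_S}(1)\to\cO_{S^\sharp_y}\to0,
\end{equation}
whose second map sends $\log[x]$ to $\log x^\sharp$.

\smallskip
By (a), $D^b(\Coh_X)$ is the bounded derived category of vector bundles on $X$. The complex in (b) is an exact functor of $\cE$. Letting $S$ vary, sheafifying and taking total complexes gives the triangulated functor $R\tau_*$ of the introduction.

\subsection{Extensions with values in $\BB_I$}
Put $\bU_0=\uqp$ and $\bU_1=\bU$. The inclusion $\mathcal C^0(|S|,\zp)=W(\mathcal C^0(|S|,\mathbf F_p))\subset W(R^+)$ defines a ring homomorphism $u_0\colon\bU_0\to\BB_I$. This is what makes $R\tau_*\cF$ a complex of $\uqp$-modules. Define $u_1\colon\bU_1\to\BB_I$ by $u_1(x)=\log[x]$. Both maps come from functions on all of $Y_S$, and
\[ \varphi\circ u_d=p^du_d\qquad(d=0,1). \]

\begin{proposition}\label{prop:period}
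The presheaf $\BB_I$ is a sheaf. For $d=0,1$, the map $u_d$ is $\uqp$-linear, and $f\mapsto fu_d$ is an isomorphism
\[ B_I\xrightarrow{\ \sim\ }R\Hom_\Lambda(\bU_d,\BB_I). \]
\end{proposition}

\begin{proof}
Let $Z=Z_{\Spa(F,\cO_F),I}$, with ring $A=B_I\hotimes_{\qp}L$. Write $\mathbf G_{a,Z}$ for the structure sheaf of $\Perf_Z$. Tilting identifies $\Perf_Z$ with the localization of $\Perf_F$ at its object $Z^\flat$. Let $j$ be the resulting morphism of topoi. Then $j^{-1}$ is restriction, and it takes $\uqp$ and $\bU$ to the sheaves of the same name on $\Perf_Z$, since these depend only on tilts.

By (c), $S\times_FZ^\flat$ is the tilt of $Z_{S,I}$. So \eqref{eq:acyclic} gives
\[ Rj_*\mathbf G_{a,Z}=j_*\mathbf G_{a,Z},\qquad (j_*\mathbf G_{a,Z})(S)=\BB_I(S)\hotimes_{\qp}L. \]
Regard $u_0$ and $u_1$ as maps to this sheaf. The map $u_1$ is adjoint to $\log$, because $x^\sharp=[x]$. The map $u_0$ is adjoint to $\iota$, because by \S\ref{ss:Qp} an additive map $\uqp\to\mathbf G_{a,Z}$ is determined by the image of $1$. In particular the inclusion $\BB_I\subset j_*\mathbf G_{a,Z}$ is $\uqp$-linear, and so is $u_1$. By Theorem~\ref{thm:key}, $f\mapsto fu_d$ is an isomorphism
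\begin{equation}\label{eq:big}
A\xrightarrow{\ \sim\ }R\Hom_\Lambda(j^{-1}\bU_d,\mathbf G_{a,Z})=R\Hom_\Lambda(\bU_d,j_*\mathbf G_{a,Z}).
\end{equation}

Now choose a continuous $\qp$-linear retraction $L\to\qp$; one exists because $\qp$ is discretely valued. It induces a $\BB_I$-linear retraction $j_*\mathbf G_{a,Z}\to\BB_I$. Hence $\BB_I$ is a sheaf, and the map in the statement is a retract of the isomorphism \eqref{eq:big}. It is therefore an isomorphism.
\end{proof}

\subsection{The cohomology sheaves of $R\tau_*$}
The next proposition is well known (compare \cite[\S6.2]{LB} and \cite[Prop.~II.2.5]{FS}). We deduce it from the facts above.

\begin{proposition}\label{prop:degrees}
\begin{enumerate}
\item[(i)] For $d=0,1$, the map $u_d$ induces an isomorphism $\bU_d\simeq R\tau_*\cO(d)$. Moreover $R\tau_*(i_{\infty*}C)=\Ga$.
\item[(ii)] If $\cF\in\Coh_X^-$, then $R\tau_*\cF$ is concentrated in degree $0$.
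\end{enumerate}
\end{proposition}

\begin{proof}
(i) By (d), $R\tau_*\cO(1)=\bU$, and $R\tau_*(i_{y*}C_y)$ is the sheaf $S\mapsto\cO(S_y^\sharp)$ in degree $0$. For $y=\infty$ this sheaf is $\Ga$. So multiplication by $t$ identifies $R\tau_*\cO$ with the fibre of $\log\colon\bU\to\Ga$. As $tu_0(a)=u_1(\varepsilon^a)$, the case $d=0$ follows from Lemma~\ref{lem:fund}.

(ii) It suffices to treat a coherent sheaf $\cF\geq0$, and the objects $\cO(\lambda)[1]$ with $\lambda<0$.

Let $\cF\geq0$. If $\cF$ has positive rank, (a) provides an injection $\cO\to\cF$. Its cokernel is again $\geq0$ and has smaller rank. By induction, $\cF$ is an iterated extension of copies of $\cO$ and of sheaves $i_{y*}C_y$. We have just seen that $R\tau_*$ puts all of these in degree $0$.

Let $\lambda=d/h<0$. By (b), we need only show that every $s\in H^0(X_S,\cO(\lambda))$ is zero. Multiplication by $t^{-d}$ embeds $H^0(X_S,\cO(d))$ in the kernel of the restriction map $H^0(X_S,\cO)\to\cO(S_\infty^\sharp)$. By (i), this map is the inclusion $\uqp(S)\to\Ga(S)$. Thus $H^0(X_S,\cO(d))=0$, and so $s^{\otimes h}=0$. The coordinates of $s$ in $\BB_{[1,p]}(S)^h$ are then nilpotent. They vanish because $\BB_{[1,p]}(S)$ embeds in a perfectoid ring, which is reduced.
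\end{proof}

\section{The category $\BC$ and the curve}\label{s:final}

We now prove Theorems~\ref{thm:derived} and~\ref{thm:main}. Both are formal consequences of Propositions~\ref{prop:period} and~\ref{prop:degrees}.

\subsection{Full faithfulness}

\begin{lemma}\label{lem:generate}
Let $n\in\Z$. A strictly full triangulated subcategory of $D^b(\Coh_X)$ which contains $\cO(n)$ and $\cO(n+1)$ is the whole category.
\end{lemma}

\begin{proof}
The sequences $0\to\cO(m)\to\cO(m+1)\to i_{y*}C_y\to0$ show that it contains every $i_{y*}C_y$, and then every line bundle. On an integral regular noetherian scheme of dimension one, every coherent sheaf is an iterated extension of such sheaves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
By Lemma~\ref{lem:generate} and the five lemma, applied in each variable, it suffices to show that
\begin{equation}\label{eq:compare}
H^i(X,\cO(e-d))=\Ext^i_X(\cO(d),\cO(e))\longrightarrow\Ext^i_\Lambda(R\tau_*\cO(d),R\tau_*\cO(e))
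\end{equation}
is bijective for $d\in\{0,1\}$, $e\in\{1,2\}$ and all $i\in\Z$. We have
\[ R\tau_*\cO(d)\simeq\bU_d,\qquad R\tau_*\cO(e)=\bigl[\BB_{[1,p]}\xrightarrow{\varphi-p^e}\BB_{[1,1]}\bigr]. \]
By Proposition~\ref{prop:period}, the target of \eqref{eq:compare} is the $i$-th cohomology group of
\[ B_{[1,p]}\,u_d\longrightarrow B_{[1,1]}\,u_d,\qquad fu_d\longmapsto p^d\bigl(\varphi(f)-p^{e-d}f\bigr)u_d. \]
By (b), this complex computes $R\Gamma(X,\cO(e-d))$. Since $e\geq d$, both sides of \eqref{eq:compare} vanish for $i\neq0$. For $i=0$, the map \eqref{eq:compare} sends a section $f$ of $\cO(e-d)$ to multiplication by $f$, that is, to $fu_d$. So it is bijective.
\end{proof}

\subsection{Identification of the heart}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:degrees}(ii), $R^0\tau_*$ agrees with $R\tau_*$ on $\Coh_X^-$. It is therefore exact, since short exact sequences in a heart come from distinguished triangles. It is fully faithful by Theorem~\ref{thm:derived}. So its essential image $\mathcal A$ is closed under kernels and cokernels.

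Let $\cF,\cG\in\Coh_X^-$. An extension of $R^0\tau_*\cF$ by $R^0\tau_*\cG$ is the fibre of a morphism $R\tau_*\cF\to R\tau_*\cG[1]$. By Theorem~\ref{thm:derived} this morphism comes from a morphism $\cF\to\cG[1]$, whose fibre lies in $\Coh_X^-$. Thus $\mathcal A$ is closed under extensions. It contains $\uqp$ and $\Ga$ by Proposition~\ref{prop:degrees}(i). Hence $\BC\subset\mathcal A$.

Conversely, consider the $\cF\in D^b(\Coh_X)$ such that $R^i\tau_*\cF\in\BC$ for all $i$. They form a triangulated subcategory, because $\BC$ is closed under kernels, cokernels and extensions. This subcategory contains $\cO$, and it contains $\cO(1)$ by Lemma~\ref{lem:fund}. By Lemma~\ref{lem:generate} it is everything. Hence $\mathcal A\subset\BC$.
\end{proof}

\begin{remark}
The proof works for both choices of $\Lambda$. So one obtains an equivalent category if Definition~\ref{def:BC} is made with abelian sheaves in place of $\uqp$-modules, as was also shown in \cite[\S7.1]{LB}.
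\end{remark}

The extension groups from which the original proof starts \cite[Th.~4.1]{LB} now come out at the end, in all degrees.

\begin{corollary}
On $\Perf_C$ we have
\begin{align*}
R\Hom_\Lambda(\uqp,\uqp)&\simeq\qp, & R\Hom_\Lambda(\uqp,\Ga)&\simeq C,\\
R\Hom_\Lambda(\Ga,\uqp)&\simeq C[-1], & R\Hom_\Lambda(\Ga,\Ga)&\simeq C\oplus C[-1].
\end{align*}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:derived}, these are the corresponding complexes for $\cO$ and $i_{\infty*}C$ on $X$. They are computed from $R\Gamma(X,\cO)=\qp$ and the resolution $\cO(-1)\xrightarrow{t}\cO$ of $i_{\infty*}C$.
\end{proof}

\end{document}
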